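\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
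\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Finite covers with prescribed Tschirnhausen bundle]{Construction of finite covers with prescribed Tschirnhausen bundle, with applications to the smoothing of ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E20, 14J60, 14D06, 14M12}
\keywords{Finite covers, Tschirnhausen bundles, trace zero modules, pencils of matrices, ropes}

\begin{abstract}
We prove that every vector bundle on a smooth complex projective surface or threefold, once twisted by any high power of an ample line bundle, is the Tschirnhausen bundle of a finite cover by a smooth irreducible variety. The corresponding statement was known over curves, by a theorem of Deopurkar and Patel, and for covers of degree at most $5$. In arbitrary dimension we prove the same result with a normal, Cohen--Macaulay cover which is smooth in codimension $3$, and hence also with a generically finite morphism from a smooth variety. On the other hand, we find bundles of rank $3$ on $\PP^4$ no high twist of which comes from a Gorenstein cover. These results answer three questions of Deopurkar and Patel. As an application, ropes of any multiplicity on a surface or a threefold are smoothable when their conormal bundle is sufficiently negative.
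\end{abstract}

\maketitle

\section{Introduction}

In this article we construct finite covers of a given variety whose structure sheaf is a vector bundle prescribed up to a twist. Let $Y$ be a smooth complex projective variety of dimension $n$. A finite flat morphism $\varphi:X\to Y$ of degree $d$ gives a splitting $\varphi_*\cO_X=\cO_Y\oplus E_\varphi^\vee$, and the bundle $E_\varphi$, of rank $d-1$, is called the \emph{Tschirnhausen bundle} of $\varphi$. The realization problem asks which vector bundles arise in this way. Tschirnhausen bundles satisfy positivity conditions (see \cite{Laz}, \cite{PS}), so it is natural to allow a twist by a line bundle. Deopurkar and Patel \cite[Theorem 1.1]{DP} proved that, when $Y$ is a curve, every sufficiently positive twist of every vector bundle is the Tschirnhausen bundle of a smooth cover.

They also observed that the direct analogue of their theorem is false in higher dimension, for instance for triple covers of $\PP^4$, and they proposed three modifications of it (see \cite[Section 4]{DP}). Let $E$ be a vector bundle of rank $d-1$ on $Y$, let $L$ be an ample line bundle and let $m\gg0$.
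\begin{itemize}
\item[(Q1)] Is $E\otimes L^m$ the Tschirnhausen bundle of a smooth cover whenever $n\leq d$?
\item[(Q2)] Is $E\otimes L^m$ of the form $(\psi_*\cO_{X}/\cO_Y)^\vee$, with $X$ smooth and $\psi:X\to Y$ only generically finite?
\item[(Q3)] Which singularities have to be allowed on a finite cover in order to realize $E\otimes L^m$?
\end{itemize}
For $d\leq5$ these questions can be approached through the structure theorems of Miranda \cite{Mir}, Casnati and Ekedahl \cite{CE} and Casnati \cite{Cas}. No such theorem is available for $d\geq6$, and, to our knowledge, the three questions were open in those degrees even for $Y=\PP^2$. We now describe our answers.

\smallskip

\noindent{\bf Smooth covers of surfaces and threefolds.} We prove that, if $n\leq3$, then $E\otimes L^m$ is the Tschirnhausen bundle of a smooth irreducible cover, for every $E$ of every rank and all $m\gg0$ (see Corollary~\ref{cor.smooth}). In view of the triple covers of $\PP^4$, the bound on $n$ is the best possible for a statement that includes all ranks.

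\smallskip

\noindent{\bf Normal covers in every dimension.} For arbitrary $n$ and $d$ we realize $E\otimes L^m$ by an irreducible, normal, Cohen--Macaulay cover whose singular locus has codimension at least $4$. If $d\geq2n$, its singularities are rational (see Theorem~\ref{main}). This is our answer to (Q3). Resolving the singularities, we get an affirmative answer to (Q2) with no restriction on $Y$ or $E$ (see Corollary~\ref{cor.genfinite}).

\smallskip

\noindent{\bf Quadruple covers of $\PP^4$.} The answer to (Q1) is negative in the first case left open by the above, namely $n=d=4$. If a bundle $E$ of rank $3$ on $\PP^4$ satisfies $2c_1^3-9c_1c_2+27c_3\neq0$, then only finitely many twists of $E$ are Tschirnhausen bundles of Gorenstein covers (see Theorem~\ref{thm.P4}). An example is $\cO^{\oplus2}\oplus\cO(1)$. The following table summarizes the situation for smooth covers.

\smallskip

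\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$n$ & $d$ & smooth cover for all $Y$, $E$ and $m\gg0$ & reference\\
\hline\hline
$1$ & any & yes & \cite{DP}\\
\hline
$2,3$ & $\leq5$ & yes & \cite{Mir}, \cite{CE}, \cite{Cas}; see Section~\ref{sec.low}\\
\hline
$2,3$ & $\geq6$ & yes & Corollary~\ref{cor.smooth}\\
\hline
$4$ & $3$ & no & \cite{DP}\\
\hline
$4$ & $4$ & no & Theorem~\ref{thm.P4}\\
\hline
\end{tabular}
\end{center}

\smallskip

\noindent{\bf Ropes and projective modules.} Gallego, Gonz\'alez and Purnaprajna \cite{GGP} showed how to smooth a rope on a curve by means of a smooth cover whose trace zero module is the conormal bundle of the rope. Our construction supplies such covers on surfaces and threefolds. It follows that there every rope with conormal bundle $E^\vee\otimes L^{-m}$, $m\gg0$, is smoothable (see Corollary~\ref{cor.ropes}). On an affine variety the twist can be removed. In this way we extend to all dimensions the solution, given in \cite{DP} for affine curves, of the geometric analogue of the Steinitz realization problem (see Corollary~\ref{cor.affine}).

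\smallskip

\noindent{\bf The construction.} The proof in \cite{DP} smooths a reducible curve after attaching rational curves to it. We construct the covers directly. A divisor of relative degree $d$ in a $\PP^1$--bundle has as Tschirnhausen bundle a twisted symmetric power of a bundle of rank $2$ (see \cite{Woo}, \cite{CIK}). Other bundles are obtained by normalizing singular divisors, a device used for covers of $\PP^1$ by Vakil and Vemulapalli \cite{VV} and by Redigolo \cite{Red}. Our main point is that \emph{every} bundle $E$ is obtained, up to a twist, from divisors in $\PP^1\times Y$ which are double along a suitable subscheme. This subscheme is the degeneracy locus of a general homomorphism $\cO_{\PP^1}(-1)^{\oplus d-2}\to E$, as in the classical construction of Bourbaki sequences. Instead of working with singular divisors, we work on a smooth complete intersection in $\PP^1\times\PP(E)$.

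\smallskip

\noindent{\bf Organization.} Section~\ref{sec.prelim} fixes the notation and reduces the problem to a construction outside a small closed subset of $Y$. In Section~\ref{sec.curves} we associate to $E$ a family of rational curves. Sections~\ref{sec.high} and \ref{sec.low} contain the construction of the covers for $d\geq6$ and $d\leq5$ respectively. The realization theorem and its applications are in Section~\ref{sec.main}, and the obstruction on $\PP^4$ is in Section~\ref{sec.P4}. In Section~\ref{sec.open} we state what remains open.

\section{Preliminaries}\label{sec.prelim}

The ground field is $\CC$. Varieties are irreducible, points are closed points, and the empty set has infinite codimension. For a coherent sheaf $\cC$ we write $\PP(\cC)=\Proj\Sym\cC$. We often omit pullbacks from the notation.

\begin{definition}
A \emph{cover} of degree $d$ of a variety $Y$ is a finite flat morphism $\varphi:X\to Y$ of degree $d$. Its \emph{Tschirnhausen bundle} is $E_\varphi=(\varphi_*\cO_X/\cO_Y)^\vee$. We call the cover smooth, normal, Gorenstein, etc., if $X$ is so.
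\end{definition}

\begin{setup}\label{setup}
Let $Y$ be a smooth projective variety of dimension $n\geq1$, let $L$ be an ample line bundle and let $E$ be a globally generated vector bundle of rank $r\geq1$ on $Y$. Let $d=r+1$. For an integer $m\geq1$ we put
\[
N=L^m\otimes(\det E)^{-1},\qquad \cE=E\otimes L^m=E\otimes\det E\otimes N.
\]
\end{setup}

\begin{remark}\label{facts}
We will use the following standard facts.
\begin{itemize}
\item[(1)] Since $\cE^\vee$ is a subsheaf of a direct sum of copies of $L^{-m}$, we have $H^0(\cE^\vee)=0$.
\item[(2)] Let $r\geq2$ and let $\rho:\PP(E)\to Y$ be the projection. Then $R\rho_*\cO=\cO_Y$ and $R\rho_*\cO(b)=0$ for $-r<b<0$. For $k\geq0$, the only nonzero direct image of $\cO(-r-k)$ is
\[
R^{r-1}\rho_*\cO(-r-k)=(\Sym^kE\otimes\det E)^\vee
\]
(see \cite[Exercise III.8.4]{Har}).
\item[(3)] Let $\mathcal V$ be a globally generated vector bundle on a smooth projective variety $S$, and let $B$ be a locally closed subscheme of codimension at least $c$ in the total space of $\mathcal V$. For a general section $s$, the scheme $s^{-1}(B)$ has codimension at least $c$. If $B$ is smooth of pure codimension $c$, so is $s^{-1}(B)$. Indeed, the evaluation map from $S\times H^0(\mathcal V)$ to the total space is smooth, so this follows from a dimension count and generic smoothness.
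\end{itemize}
\end{remark}

The next lemma allows us to discard a closed subset of $Y$ and to work with morphisms which are not finite.

\begin{lemma}\label{extension}
In the situation of Set-up~\ref{setup}, let $U\subseteq Y$ be an open set whose complement has codimension at least $2$. Let $f:\tX\to U$ be a projective morphism, with $\tX$ smooth of pure dimension $n$. Assume that the natural map $\cO_U\to f_*\cO_{\tX}$ fits in an exact sequence
\begin{equation}\label{eq.seq}
0\to\cO_U\to f_*\cO_{\tX}\to\cE^\vee|_U\to0.
\end{equation}
Then there is an irreducible, normal, Cohen--Macaulay cover $\varphi:X\to Y$ with $E_\varphi\cong\cE$ such that
\begin{itemize}
\item[(1)] $X$ is smooth over every point of $U$ at which the fiber of $f$ is finite;
\item[(2)] if $R^if_*\cO_{\tX}=0$ for all $i>0$, then $\varphi^{-1}(U)$ has rational singularities.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $f_*\cO_{\tX}$ is locally free of rank $d$, and its trace divided by $d$ splits \eqref{eq.seq}. Let $\iota:U\to Y$ be the inclusion. Since $Y$ is normal, the $\cO_Y$--algebra $\mathcal A=\iota_*f_*\cO_{\tX}$ is isomorphic as a module to $\cO_Y\oplus\cE^\vee$, the first summand being generated by $1$. Thus $X=\Spec\mathcal A$ is a cover of $Y$ with Tschirnhausen bundle $\cE$. It is Cohen--Macaulay because it is finite and flat over $Y$.

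The open set $X_U=\varphi^{-1}(U)$ is the Stein factorization of $f$, so it is normal. Its complement has codimension at least $2$, so $X$ is normal by Serre's criterion. By Remark~\ref{facts} (1), $h^0(\cO_X)=1$, so $X$ is irreducible.

The morphism $g:\tX\to X_U$ is projective and satisfies $g_*\cO_{\tX}=\cO_{X_U}$. Hence $\tX$ is connected and, both varieties having dimension $n$, $g$ is birational. If $f^{-1}(y)$ is finite, then $f$ is finite over a neighborhood of $y$, and $g$ is an isomorphism over that neighborhood. This proves (1). Part (2) follows from $\varphi_*R^ig_*\cO_{\tX}=R^if_*\cO_{\tX}$.
\end{proof}

\section{A family of rational curves associated to a vector bundle}\label{sec.curves}

In this section and the next one we assume $r\geq5$. We begin with the facts that we need about pencils of matrices. They belong to the classical theory of Kronecker, but we include the short proofs.

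Let $H=\Hom(\cO_{\PP^1}(-1)^{\oplus r-1},\cO_{\PP^1}^{\oplus r})$. The cokernel $C_a$ of $a\in H$ is globally generated and has positive rank. Therefore
\begin{equation}\label{eq.split}
C_a\cong T\oplus\bigoplus_i\cO_{\PP^1}(e_i),\qquad e_i\geq0,
\end{equation}
where $T$ is a torsion sheaf. For $e\geq0$, let $\Sigma_e\subseteq H$ be the set of those $a$ for which some $e_i$ is at most $e$. Let $\Sigma'\subseteq H$ be the set of those $a$ which are not injective as homomorphisms of sheaves or have rank at most $r-3$ at some point of $\PP^1$. These sets are invariant under $\mathrm{GL}_r$.

\begin{lemma}\label{pencils}
With the above notation:
\begin{itemize}
\item[(1)] $\Sigma_e$ is closed, of codimension at least $r-1-e$.
\item[(2)] $\Sigma'$ is closed, of codimension at least $4$.
\item[(3)] If $a\notin\Sigma'$, then $C_a\cong T\oplus\cO_{\PP^1}(r-1-j)$, where $j$ is the length of $T$, and the fiber of $C_a$ at each point of the support of $T$ has dimension $2$.
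\end{itemize}
\end{lemma}

\begin{proof}
We have $a\in\Sigma_e$ if and only if $\Hom(C_a,\cO(e))\neq0$. This space is the kernel of the linear map $H^0(\cO(e))^{\oplus r}\to H^0(\cO(e+1))^{\oplus r-1}$ defined by $a$, so $\Sigma_e$ is closed.

The image of $a$ is a quotient of $\cO(-1)^{\oplus r-1}$, so its first cohomology group vanishes and $\CC^r\to H^0(C_a)$ is surjective. If $a\in\Sigma_e$, the projection onto a summand of \eqref{eq.split} therefore gives a homomorphism $v:\cO^{\oplus r}\to\cO(k)$, with $0\leq k\leq e$, which is surjective on global sections and satisfies $v\circ a=0$. Up to scalars, such homomorphisms $v$ depend on $r(k+1)-1$ parameters. For each of them the linear map
\[
H\to H^0(\cO(k+1))^{\oplus r-1},\qquad a\mapsto v\circ a
\]
is surjective, because $H^0(\cO(1))\otimes H^0(\cO(k))\to H^0(\cO(k+1))$ is. Hence the elements of $\Sigma_e$ corresponding to $k$ form a set of codimension at least
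\[
(r-1)(k+2)-\big(r(k+1)-1\big)=r-1-k\geq r-1-e.
\]
This proves (1).

Both conditions defining $\Sigma'$ are closed. If $a$ is not injective, then its values at $0$ and at $\infty$ both have rank at most $r-2$. These are two independent conditions of codimension $2$. Having rank at most $r-3$ at a given point has codimension $6$, so having it at some point has codimension at least $5$. This proves (2).

If $a\notin\Sigma'$, then $C_a$ has rank $1$ and degree $r-1$, and all its fibers have dimension at most $2$. This gives (3).
\end{proof}

\begin{setup}\label{setupZ}
In the situation of Set-up~\ref{setup}, assume $r\geq5$, let $p:\PP^1\times Y\to Y$ be the projection and fix a general homomorphism
\[
\alpha:\cO_{\PP^1}(-1)^{\oplus r-1}\to p^*E,
\]
independently of $m$. Let $\cC$ be its cokernel. For $y\in Y$, a subscript $y$ denotes restriction to the fiber over $y$. After choosing a basis of $E_y$, we regard $\alpha_y$ as an element of $H$, whose cokernel is $\cC_y$.
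\begin{itemize}
\item[(1)] Let $Z=\PP(\cC)\subset\PP^1\times\PP(E)$, with projection $\pi:Z\to Y$. We write $\cO(a,b)=\cO_{\PP^1}(a)\boxtimes\cO_{\PP(E)}(b)$ and we put
\[
\cM=\cO(3-r,2)|_Z,\qquad \cG=\Sym^2\cC\otimes\cO_{\PP^1}(3-r).
\]
\item[(2)] Let $U\subseteq Y$ be the open set where $\alpha_y\notin\Sigma_{\lceil(r-5)/2\rceil}$. Equivalently, $y\in U$ if all line bundle summands of $\cC_y$ have degree at least $(r-3)/2$.
\item[(3)] Let $U'\subseteq U$ be the open set where moreover $\alpha_y\notin\Sigma'$, and let $Y_j\subseteq U'$ be the locally closed set where the torsion of $\cC_y$ has length $j$.
\end{itemize}
\end{setup}

\begin{remark}\label{strata}
The homomorphism $\alpha$ is a general section of the globally generated bundle $(H^0(\cO_{\PP^1}(1))\otimes E)^{\oplus r-1}$ on $Y$. For $y\in Y_j$ we have $\alpha_y\in\Sigma_{r-1-j}$. So Lemma~\ref{pencils} and Remark~\ref{facts} (3) give
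\[
\codim(Y\smallsetminus U)\geq\Big\lfloor\frac{r+3}{2}\Big\rfloor\geq4,\qquad
\codim(Y\smallsetminus U')\geq4,\qquad \codim Y_j\geq j.
\]
If $Y_j$ is not empty, then $r-1-j\geq(r-3)/2$, that is, $j\leq(r+1)/2$.
\end{remark}

The following computation is the reason for the choice of $\cM$.

\begin{proposition}\label{cohomology}
In the situation of Set-up~\ref{setupZ}, $Z$ is smooth of pure dimension $n+1$, and
\begin{itemize}
\item[(1)] $\pi_*\cO_Z=\cO_Y$ and $R^i\pi_*\cO_Z=0$ for $i>0$;
\item[(2)] $R^1\pi_*\cM^{-1}\cong(E\otimes\det E)^\vee$ and $R^i\pi_*\cM^{-1}=0$ for $i\neq1$.
\end{itemize}
\end{proposition}

\begin{proof}
The scheme $Z$ is cut out by the $r-1$ components of $\alpha$, which are general sections of the globally generated line bundle $\cO(1,1)$. Since $\PP^1\times\PP(E)$ has dimension $n+r$, the first assertion follows from Bertini's theorem. Moreover, $\cO_Z$ is resolved by the Koszul complex, whose terms are
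\[
K_i=\cO(-i,-i)^{\oplus\binom{r-1}{i}},\qquad 0\leq i\leq r-1.
\]
Let $\tau:\PP^1\times\PP(E)\to Y$ be the projection. By Remark~\ref{facts} (2), $R\tau_*\cO(a,b)=0$ if $a=-1$ or $-r<b<0$. In particular $R\tau_*K_i=0$ for $i\geq1$, which proves (1).

The sheaf $\cM^{-1}$ is resolved by the complex with terms
\[
K_i\otimes\cO(r-3,-2)=\cO(r-3-i,-i-2)^{\oplus\binom{r-1}{i}}.
\]
For $0\leq i\leq r-3$ the second index lies strictly between $-r$ and $0$. For $i=r-2$ the first index is $-1$. So only the last term, $\cO(-2,-r-1)$, has nonzero direct images. Its only one is
\[
R^r\tau_*\cO(-2,-r-1)=H^1(\cO_{\PP^1}(-2))\otimes(E\otimes\det E)^\vee,
\]
and it contributes to $R\pi_*\cM^{-1}$ in degree $r-(r-1)=1$. This proves (2).
\end{proof}

The line bundle $\cO(3-r,2)$ has no sections on the fibers of $\tau$. Nevertheless $\cM$ has many sections on the fibers of $\pi$ over $U$. Note that $\cM$ is a quotient of the pullback of $\cG$ to $Z$, so sections of $\cG$ give sections of $\cM$.

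\begin{lemma}\label{sections}
In the situation of Set-up~\ref{setupZ}:
\begin{itemize}
\item[(1)] If $y\in U$, then $\cG_y$ is globally generated and the map $p_*\cG\otimes\CC(y)\to H^0(\cG_y)$ is surjective.
\item[(2)] If $y\in Y_j$, then the irreducible components of $Z_y$, with their reduced structure, are a curve $R$ which maps isomorphically onto $\PP^1$ and at most $j$ lines $\ell$, contained in fibers of $\PP^1\times\PP(E_y)\to\PP^1$. The maps
\[
H^0(\cG_y)\to H^0(\cM|_R)\qquad\text{and}\qquad H^0(\cG_y)\to H^0(\cM|_\ell)
\]
have rank $r+2-2j$ and $3$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in U$ and decompose $\cC_y$ as in \eqref{eq.split}. Symmetric powers commute with restriction, so $\cG_y$ is the direct sum of a torsion sheaf and of line bundles of degrees $e_i+e_k+3-r\geq0$. Hence $\cG_y$ is globally generated and $H^1(\cG_y)=0$.

We do not need $\cG$ to be flat over $Y$. The fibers of $p$ are curves, so $R^1p_*$ is right exact. It follows that $R^1p_*\cG\otimes\CC(y)=H^1(\cG_y)=0$, so $R^1p_*\cG$ vanishes near $y$. Over an affine neighborhood of $y$, the sheaf $\mathfrak m_y\cG$ is a quotient of a finite direct sum of copies of $\cG$. Thus $R^1p_*(\mathfrak m_y\cG)$ also vanishes near $y$. Now the sequence $0\to\mathfrak m_y\cG\to\cG\to\cG_y\to0$ gives (1).

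If $y\in Y_j$, then $\cC_y=T\oplus\cO(r-1-j)$ by Lemma~\ref{pencils} (3). As a set, $Z_y=\PP(\cC_y)$ is the union of the section $R$ defined by the quotient $\cO(r-1-j)$ and of the lines $\ell=\PP(\cC_y\otimes\CC(x))$, for $x$ in the support of $T$. Restriction to $R$ is induced by the split surjection $\cG_y\to\cO(r+1-2j)$, so it has rank $r+2-2j$. Restriction to $\ell$ is the evaluation map
\[
H^0(\cG_y)\to\cG_y\otimes\CC(x)\cong\Sym^2\CC^2,
\]
which is surjective by (1).
\end{proof}

\section{Construction of covers of degree at least six}\label{sec.high}

We obtain our covers as Stein factorizations of general divisors in $Z$.

\begin{theorem}\label{thm.high}
In the situation of Set-up~\ref{setup}, assume $d\geq6$. For all $m\gg0$ there is an irreducible, normal, Cohen--Macaulay cover $\varphi:X\to Y$ with $E_\varphi\cong\cE$. It is smooth outside a closed set of codimension at least $4$, and it has rational singularities outside a closed set of codimension greater than $d/2$.
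\end{theorem}

\begin{proof}
We use Set-up~\ref{setupZ}. Take $m$ so large that the coherent sheaf $p_*\cG\otimes N$ is globally generated, and let
\[
W=H^0(\PP^1\times Y,\cG\otimes N).
\]
By Lemma~\ref{sections} (1), $W\to H^0(\cG_y)$ is surjective for every $y\in U$, and $W$ generates $\cM\otimes N$ on $Z_U=\pi^{-1}(U)$. Let $\sigma\in W$ be general, let $\tX\subset Z_U$ be its zero scheme and let $f:\tX\to U$ be the projection. By Bertini's theorem, $\tX$ is a smooth divisor in $Z_U$. We push forward the sequence
\[
0\to\cM^{-1}\otimes N^{-1}\to\cO_{Z_U}\to\cO_{\tX}\to0.
\]
By Proposition~\ref{cohomology}, we get $R^if_*\cO_{\tX}=0$ for $i>0$ and an exact sequence
\[
0\to\cO_U\to f_*\cO_{\tX}\to(E\otimes\det E\otimes N)^\vee|_U\to0.
\]
This is \eqref{eq.seq}. So Lemma~\ref{extension} gives a cover $\varphi:X\to Y$ with $E_\varphi\cong\cE$ and with rational singularities over $U$. By Remark~\ref{strata}, the complement of $U$ has codimension at least $\lfloor d/2\rfloor+1$.

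Since $\codim(Y\smallsetminus U')\geq4$, it remains, by Lemma~\ref{extension} (1), to show that the points of $U'$ over which the fiber of $f$ is infinite form a set of codimension at least $4$. Consider
\[
I=\{(y,\sigma)\in U'\times W:\ \sigma\text{ vanishes on an irreducible component of }Z_y\}.
\]
All these components are curves, so $I$ is closed by the semicontinuity of fiber dimension. By Lemma~\ref{sections} (2), the fiber of $I$ over $y\in Y_j$ is the union of a linear subspace of $W$ of codimension $r+2-2j$ and of at most $j$ linear subspaces of codimension $3$. By Remark~\ref{strata}, $\codim Y_j\geq j$ and $j\leq(r+1)/2$. The subspaces of the first kind therefore sweep out a subset of $U'\times W$ of codimension at least
\[
j+(r+2-2j)\geq\frac{r+3}{2}\geq4.
\]
Those of the second kind occur only if $j\geq1$, and they sweep out a subset of codimension at least $j+3\geq4$. Hence $\dim I\leq\dim W+n-4$, and the fiber of $I$ over a general $\sigma\in W$ has codimension at least $4$ in $U'$.
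\end{proof}

\begin{remark}
The only properties of $N$ used above are that $p_*\cG\otimes N$ is globally generated and that $H^0(\cE^\vee)=0$. On a curve, both hold for every line bundle $N$ of large degree. So, for $d\geq6$ and over $\CC$, we also get a proof of \cite[Theorem 1.1]{DP} which uses no deformation theory.
\end{remark}

\section{Construction of covers of degree at most five}\label{sec.low}

For $d\leq5$ the dimension count of Section~\ref{sec.high} is not good enough, and we use instead the equations of Miranda \cite{Mir}, Casnati and Ekedahl \cite{CE} and Casnati \cite{Cas}. The content of this section is essentially due to them. We give the details because we need the result for all $n$ and all large $m$.

\begin{lemma}\label{grass}
Let $G=\mathrm{Gr}(2,5)\subset\PP^9$ be the Pl\"ucker embedding. The linear subspaces $\Lambda\cong\PP^3$ for which $\Lambda\cap G$ is infinite form a closed set of codimension at least $4$ in $\mathrm{Gr}(4,10)$.
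\end{lemma}

\begin{proof}
We claim that, if $\Lambda\cap G$ is infinite, then it contains a line, a smooth conic or a twisted cubic. The set $\Lambda\cap G$ is cut out by quadrics in $\Lambda$. If it contains a surface, then it contains a line. Assume it contains no surface. Then it contains an integral curve $C$ lying on a complete intersection of two quadrics, and the claim holds unless $C$ is equal to this complete intersection. In that case $C$ spans $\Lambda$ and $\omega_C\cong\cO_C$.

Let $\cO_C^{\oplus5}\to Q$ be the restriction to $C$ of the universal quotient of rank $2$, which has degree $4$. Suppose $H^1(Q)\neq0$. By duality there is a nonzero map $Q\to\cO_C$, so a fixed nonzero linear form on $\CC^5$ factors through all the quotients parametrized by $C$. Then $C$ lies in a linear space contained in $G$, and $\Lambda\subset G$. Suppose instead $H^1(Q)=0$. Then $h^0(Q)=4$, so $C$ lies in a quadric $\mathrm{Gr}(2,4)\subset G$, whose span contains $\Lambda$. In both cases $\Lambda\cap G$ contains a surface, contrary to our assumption. This proves the claim.

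The variety $G$ is homogeneous, of dimension $6$ and index $5$, so its smooth rational curves of degree $e$ depend on $5e+3$ parameters. A rational normal curve of degree $e\leq3$ spans a $\PP^e$, and containing a given $\PP^e$ imposes $6(e+1)$ conditions on $\Lambda$. The codimension is therefore at least $6(e+1)-(5e+3)=e+3\geq4$.
\end{proof}

\begin{proposition}\label{prop.low}
In the situation of Set-up~\ref{setup}, assume $2\leq d\leq5$. For all $m\gg0$ there is an irreducible, normal, Cohen--Macaulay cover of $Y$ with Tschirnhausen bundle $\cE$ which is smooth outside a closed set of codimension at least $4$.
\end{proposition}

\begin{proof}
If $d=2$, we take the double cover branched along a smooth member of $|\cE^{\otimes2}|$. It is connected by Remark~\ref{facts} (1).

For $d=3,4,5$ we will find an open set $U$ with $\codim(Y\smallsetminus U)\geq4$ and a smooth subscheme $\tX\subset\PP(E|_U)$ of pure dimension $n$, finite over $U$, with a resolution
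\begin{equation}\label{eq.res}
0\to\cO(-r-1)\otimes N^{-1}\to F_{r-2}\to\cdots\to F_1\to\cO\to\cO_{\tX}\to0.
\end{equation}
Here $F_i$ is the tensor product of $\cO(-i-1)$ with a vector bundle pulled back from $U$. By Remark~\ref{facts} (2), the direct images of the $F_i$ vanish and \eqref{eq.res} yields \eqref{eq.seq}. The proposition then follows from Lemma~\ref{extension}. In each case, the smoothness of $\tX$ and the bound on $\codim(Y\smallsetminus U)$ come from Remark~\ref{facts} (3).

\smallskip

Let $d=3$. We take a general section of the globally generated bundle $\Sym^3E\otimes N$, which has rank $4$. We let $U$ be the set where it does not vanish, and $\tX$ the divisor that it defines in $\PP(E|_U)$.

\smallskip

Let $d=4$. For $m\gg0$ we can write $N=N_1\otimes N_2$, with both bundles $\Sym^2E\otimes N_i$ globally generated. We take a general section of each. The space of pairs of ternary quadratic forms has dimension $12$. The pairs with a common linear factor form a subset of dimension $8$, and the linearly dependent pairs form a subset of dimension $7$. So the two conics meet in a finite scheme over an open set $U$ with $\codim(Y\smallsetminus U)\geq4$. We let $\tX$ be their intersection, and \eqref{eq.res} is the Koszul complex.

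\smallskip

Let $d=5$. Choose $\epsilon\in\{0,1\}$ with $m\equiv\epsilon\pmod2$ and put
\[
B=L^\epsilon\otimes(\det E)^{-1},\quad N_1=\cdots=N_4=L^k,\quad N_5=L^{(m-5\epsilon)/2-4k}\otimes(\det E)^2.
\]
If $D=N_1\otimes\cdots\otimes N_5$, then $B^5\otimes D^2=N$. We fix $k$ large. Then, for $m\gg0$, all the bundles $E\otimes B\otimes N_i\otimes N_l$ are globally generated. General sections of these bundles, for $i<l$, form a skew--symmetric $5\times5$ matrix $\eta$ of relative linear forms on $\PP(E)$.

At a point $y\in Y$, the matrix $\eta$ is a linear map $\CC^4\to\bigwedge^2\CC^5$. Let $U$ be the open set where this map is injective and the corresponding $\PP^3$ meets $\mathrm{Gr}(2,5)$ in a finite set. The non--injective maps have codimension $7$, so $\codim(Y\smallsetminus U)\geq4$ by Lemma~\ref{grass}. Let $\tX\subset\PP(E|_U)$ be defined by the $4\times4$ Pfaffians of $\eta$. It is finite over $U$, and $\eta$ has rank exactly $2$ along it. Away from the origin, the Pfaffians define a smooth subscheme of codimension $3$ of $\bigwedge^2\CC^5$, so $\tX$ is smooth of codimension $3$. Then the Buchsbaum--Eisenbud complex \cite{BE}
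\[
0\to\cO(-5)\otimes B^{-5}D^{-2}\to\bigoplus_{i=1}^5\cO(-3)\otimes B^{-3}D^{-1}N_i^{-1}\xrightarrow{\ \eta\ }\bigoplus_{i=1}^5\cO(-2)\otimes B^{-2}D^{-1}N_i\to\cO
\]
resolves $\cO_{\tX}$, and it has the form \eqref{eq.res}.
\end{proof}

\section{The realization theorem and its applications}\label{sec.main}

\begin{theorem}\label{main}
Let $Y$ be a smooth complex projective variety of dimension $n\geq1$, let $L$ be an ample line bundle and let $E$ be any vector bundle of rank $d-1\geq1$ on $Y$. For all $m\gg0$ there is a cover $\varphi:X\to Y$ of degree $d$ such that
\begin{itemize}
\item[(1)] $E_\varphi\cong E\otimes L^m$;
\item[(2)] $X$ is irreducible, normal and Cohen--Macaulay;
\item[(3)] the singular locus of $X$ has codimension at least $4$;
\item[(4)] $X$ has rational singularities outside a closed set of codimension greater than $d/2$, hence everywhere if $d\geq2n$.
\end{itemize}
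\end{theorem}

\begin{proof}
Replacing $E$ by $E\otimes L^k$ only shifts $m$, so we may assume that $E$ is globally generated. Then we apply Theorem~\ref{thm.high} if $d\geq6$ and Proposition~\ref{prop.low} if $d\leq5$. In the second case (4) follows from (3).
\end{proof}

In particular, the theorem of Deopurkar and Patel extends to surfaces and threefolds.

\begin{corollary}\label{cor.smooth}
In the situation of Theorem~\ref{main}, assume $n\leq3$. Then, for all $m\gg0$, $E\otimes L^m$ is the Tschirnhausen bundle of a smooth irreducible cover of $Y$. \qed
\end{corollary}

\begin{corollary}\label{cor.genfinite}
In the situation of Theorem~\ref{main}, for all $m\gg0$ there are a smooth projective variety $X'$ and a generically finite morphism $\psi:X'\to Y$ of degree $d$ such that $(\psi_*\cO_{X'}/\cO_Y)^\vee\cong E\otimes L^m$. If $d\geq2n$, we may require in addition that $R^i\psi_*\cO_{X'}=0$ for $i>0$.
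\end{corollary}

\begin{proof}
Let $g:X'\to X$ be a projective resolution of the cover of Theorem~\ref{main}. Since $X$ is normal, $g_*\cO_{X'}=\cO_X$. If $d\geq2n$, the higher direct images of $\cO_{X'}$ vanish by (4).
\end{proof}

Recall that a \emph{rope} on $Y$ with conormal bundle $\mathcal I$ is a scheme with reduced subscheme $Y$ in which the ideal of $Y$ has square zero and is isomorphic to the vector bundle $\mathcal I$. Its multiplicity is $1+\operatorname{rank}\mathcal I$.

\begin{corollary}\label{cor.ropes}
In the situation of Theorem~\ref{main}, assume $n=2$ or $n=3$. For all $m\gg0$, every rope on $Y$ with conormal bundle $\mathcal I=E^\vee\otimes L^{-m}$ is the fiber over $0$ of a flat projective family over $\mathbb A^1$ whose other fibers are smooth and irreducible.
\end{corollary}

\begin{proof}
Ropes with conormal bundle $\mathcal I$ are classified by $H^1(T_Y\otimes\mathcal I)$ (see \cite[Exercise III.4.10]{Har}). Since $n\geq2$, this group vanishes for $m\gg0$, by Serre duality and Serre vanishing. So the rope is $\Spec(\cO_Y\oplus\mathcal I)$, with $\mathcal I^2=0$.

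Let $\varphi:X\to Y$ be as in Corollary~\ref{cor.smooth}, so that $\varphi_*\cO_X=\cO_Y\oplus\mathcal I$. Then $\cO_Y[t]\oplus t\,\mathcal I[t]$ is a subalgebra of $(\varphi_*\cO_X)[t]$, and its spectrum is finite and flat over $Y\times\mathbb A^1$. The fibers over $t\neq0$ are isomorphic to $X$. In this subalgebra the product of two sections of $t\,\mathcal I$ is divisible by $t$, so the fiber over $0$ is the rope.
\end{proof}

\begin{corollary}\label{cor.affine}
Let $A$ be the coordinate ring of a smooth complex affine variety of dimension $n\geq1$, and let $P$ be a nonzero, finitely generated, projective $A$--module. Then there is a normal domain $A'\supset A$ with $A'/A\cong P$ as $A$--modules. If $n\leq3$, then $A'$ can be chosen to be smooth.
\end{corollary}

\begin{proof}
Let $Y_0=\Spec A$ and let $\overline Y$ be a projective closure of $Y_0$ whose boundary is a hyperplane section. Extend $P^\vee$ to a coherent sheaf on $\overline Y$. After a blow-up with center in the boundary, its pullback modulo torsion is locally free (see \cite{RG}). By further blow-ups with centers in the boundary we reach a smooth projective variety $Y\supset Y_0$ with a vector bundle $E$ extending $P^\vee$. A suitable combination of the pullback of the hyperplane section and of the exceptional divisors is an ample divisor supported on $Y\smallsetminus Y_0$. We apply Theorem~\ref{main} to its line bundle $L$, which is trivial on $Y_0$, and we restrict the cover to $Y_0$.
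\end{proof}

\section{An obstruction for quadruple covers of \texorpdfstring{$\PP^4$}{P4}}\label{sec.P4}

We recall the structure theorem in degree $4$.

\begin{theorem}[{\cite[Theorems 2.1 and 4.4]{CE}}]\label{thm.CE}
Let $\varphi:X\to Y$ be a Gorenstein cover of degree $4$ of a smooth variety, with Tschirnhausen bundle $\cE$. There are a vector bundle $\cF$ of rank $2$ with $\det\cF\cong\det\cE$ and a homomorphism $\cF\to\Sym^2\cE$ such that $X$ is isomorphic over $Y$ to the zero scheme of the associated section of $\cF^\vee\otimes\cO(2)$ on $\PP(\cE)$.
\end{theorem}

For a bundle $\cE$ of rank $3$ we consider the following classes, with rational coefficients:
\[
u=\tfrac13c_1(\cE),\qquad b=c_2(\cE)-3u^2,\qquad c=c_3(\cE)-u\,c_2(\cE)+2u^3.
\]
If $x_1,x_2,x_3$ are the Chern roots of $\cE$, then $b$ and $c$ are the second and third elementary symmetric functions of the $x_i-u$. So they do not change when $\cE$ is twisted by a line bundle. Note that $27c=2c_1^3-9c_1c_2+27c_3$.

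\begin{proposition}\label{prop.identity}
In the situation of Theorem~\ref{thm.CE}, the class $A=c_2(\cF)-2u^2$ satisfies
\begin{equation}\label{eq.identity}
A^2-2(u^2+2b)A+8uc=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho:\PP(\cE^\vee)\to Y$ be the bundle of lines in the fibers of $\PP(\cE)$, with universal sequence $0\to S\to\rho^*\cE\to Q\to0$, where $S$ has rank $1$. The composition $\rho^*\cF\to\rho^*\Sym^2\cE\to\Sym^2Q$ vanishes exactly at the lines contained in fibers of $\varphi$. There are no such lines, so $c_6(\rho^*\cF^\vee\otimes\Sym^2Q)=0$. We compute the direct image of this class.

Let $z=c_1(S)-u$. Then $z^3+bz=c$, and
\[
\rho_*1=\rho_*z=\rho_*z^3=0,\qquad\rho_*z^2=1,\qquad\rho_*z^4=-b.
\]
The Chern roots of $Q$ are $u+q_1$ and $u+q_2$, where $q_1+q_2=-z$ and $q_1q_2=z^2+b$. Those of $\Sym^2Q$ are $2u+w$, for $w=2q_1,\,2q_2,\,-z$. Since $c_1(\cF)=3u$, the root $2u+w$ contributes to the top Chern class the factor
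\[
(2u+w)^2-3u(2u+w)+c_2(\cF)=A+uw+w^2.
\]
Using $z^3+bz=c$, the product of the factors for $w=2q_1$ and $w=2q_2$ is $P_0+P_1z+P_2z^2$, where
\[
P_0=A^2-8Ab+4u^2b-8uc+16b^2,\qquad P_1=-2Au+16c,\qquad P_2=-4A+4u^2+16b.
\]
The remaining factor is $A-uz+z^2$. Therefore
\[
0=\rho_*c_6=P_0-uP_1+(A-b)P_2=-3A^2+6Au^2+12Ab-24uc.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.P4}
Let $E$ be a vector bundle of rank $3$ on $\PP^4$ whose Chern classes satisfy $2c_1^3-9c_1c_2+27c_3\neq0$. Then there are only finitely many integers $m$ for which $E(m)$ is the Tschirnhausen bundle of a Gorenstein cover. In particular, for $m\gg0$, $E(m)$ is not the Tschirnhausen bundle of a smooth cover.
\end{theorem}

\begin{proof}
Suppose that $\cE=E(m)$ comes from a Gorenstein cover. We identify classes on $\PP^4$ with rational numbers. Then $u=m+c_1(E)/3$, while $b$ and $c\neq0$ do not depend on $m$. Put $T=u^2+2b$. Both $T$ and $A$ lie in $\frac19\mathbb Z$, and \eqref{eq.identity} reads
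\begin{equation}\label{eq.squares}
T^2-(A-T)^2=8uc.
\end{equation}
If $u\neq0$, then $|T|$ and $|A-T|$ are different, so they differ by at least $1/9$. Factoring the left hand side of \eqref{eq.squares} we get $8|uc|\geq|T|/9$, that is, $|u^2+2b|\leq72\,|c|\,|u|$. This bounds $|u|$.
\end{proof}

For split bundles this is the only obstruction.

\begin{corollary}
Let $E=\cO(a_1)\oplus\cO(a_2)\oplus\cO(a_3)$ on $\PP^4$, with $a_1\leq a_2\leq a_3$. Then $E(m)$ is the Tschirnhausen bundle of a smooth cover for all $m\gg0$ if and only if $a_1+a_3=2a_2$.
\end{corollary}

\begin{proof}
We have $c=0$ if and only if one of the $a_i$ is the mean of the three, that is, if and only if $a_1+a_3=2a_2$. So the condition is necessary by Theorem~\ref{thm.P4}.

Conversely, assume that it holds, and let $V=\cO\oplus\cO(a_2-a_1)$ and $M=\cO(m+2a_1-a_2)$. For $m\gg0$ the bundle $\Sym^4V\otimes M$, of rank $5$, is globally generated. Its general section vanishes nowhere on $\PP^4$ and defines a smooth divisor in $\PP(V)$, which is therefore a cover of degree $4$. By Remark~\ref{facts} (2), its Tschirnhausen bundle is $\Sym^2V\otimes\det V\otimes M=E(m)$.
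\end{proof}

\begin{example}
Let $\cE=\cO(m)^{\oplus2}\oplus\cO(m+1)$ on $\PP^4$, with $m\geq1$. Then $u=m+1/3$, $b=-1/3$ and $c=2/27$. If $\cE$ comes from a Gorenstein cover, then by \eqref{eq.squares} the integer
\[
(9m^2+6m-5)^2-16(3m+1)
\]
is a square. For $m=2$ it equals $1737$, which is not a square. For $m\geq3$ it lies strictly between $(9m^2+6m-6)^2$ and $(9m^2+6m-5)^2$. So $m=1$. This value does occur, for the fiber product of two double covers branched along general quadrics.
\end{example}

\section{Open questions and final remarks}\label{sec.open}

\begin{remark}
By Theorem~\ref{thm.P4}, the bound $4$ in Theorem~\ref{main} (3) cannot be raised, and ``Cohen--Macaulay'' cannot be replaced by ``Gorenstein'' in Theorem~\ref{main} (2), even under the assumption $n\leq d$.
\end{remark}

Our negative answer to (Q1) is specific to degree $4$. The following weaker form of (Q1) is not decided by our results.

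\begin{question}
Let $n\geq4$. Does Corollary~\ref{cor.smooth} hold in dimension $n$ for all bundles whose rank is large enough in terms of $n$? The dimension count of Section~\ref{sec.high} does not improve as the rank grows. The reason is that lines may appear in the fibers of $Z\to Y$ in codimension $1$, and containing one of them imposes only three conditions on $\tX$.
\end{question}

\begin{question}
Can the cover in Theorem~\ref{main} be chosen with rational singularities also when $d<2n$?
\end{question}

\end{document}
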